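\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ga}{\Gamma}

\begin{document}

\title[The invariant $\varphi$ in large genus]{The Sharp Lower Bound for the Admissible Invariant $\varphi$ in Large Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sharp lower bound for Zhang's invariant $\varphi$ of a polarized metrized graph, in terms of its total length $\ell$, is known in genus $2$ and genus $3$. We determine it for all but finitely many genera. For every sufficiently large $g$ we prove that $\varphi\geq\frac{g(g-1)}{6(g+1)^2}\,\ell$, with equality only for two vertices joined by $g+1$ edges of equal length. The same inequality fails in several small genera, including genus $12$.
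\end{abstract}

\maketitle

\section{Introduction}

S. Zhang \cite{Zh1,Zh2} bounded the self intersection of the admissible dualizing sheaf of a curve over a function field of characteristic $0$ from below by the invariants $\varphi(\ga)$ of its reduction graphs. In this way the Effective Bogomolov Conjecture leads to the constant
$$c(g)=\inf \varphi(\ga)/\ell(\ga),$$
where $\ga$ runs over the polarized metrized graphs of genus $g\geq 2$ and total length $\ell(\ga)>0$.

Two values of $c(g)$ are known. The equality $c(2)=\frac1{27}$ goes back to A. Moriwaki (see \cite{Fa}). The equality $c(3)=\frac{17}{288}$, conjectured by X. Faber \cite{Fa}, is the main theorem of Z. Cinkir's article \cite{C7}. Its proof runs through all graphs of genus $3$.

In higher genus, Faber \cite{Fa} obtained $c(4)\geq\frac1{36}$, and Cinkir \cite[Theorem 2.11]{C5} proved that $c(g)\geq\frac{(g-1)^2}{2g(7g+5)}$ for all $g\geq4$. The latter bound tends to $\frac1{14}$, and we know of no better one in the literature. On related questions, R. Wang \cite{Wa} recently proved a uniform lower bound for the tau constant, and R. Wilms \cite{Wi} proved one for the archimedean analogue of $\varphi$. Neither result is used here.

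Let $B_g$ be the graph with two vertices joined by $g+1$ edges of equal length, and put
$$\beta(g)=\frac{\varphi(B_g)}{\ell(B_g)}=\frac{g(g-1)}{6(g+1)^2}.$$

\begin{theorem}\label{thm main}
There is an integer $g_0$ such that $c(g)=\beta(g)$ for every $g\geq g_0$. More precisely, every polarized metrized graph $\ga$ of genus $g\geq g_0$ satisfies
$$\varphi(\ga)\geq\frac{g(g-1)}{6(g+1)^2}\,\delta_0(\ga)+\sum_{i\geq1}\frac{2i(g-i)}{g}\,\delta_i(\ga),$$
with equality if and only if $\ga$ is a tree or $\ga=B_g$.
\end{theorem}

The paper has three parts.

(i) In \S\ref{sec pm}--\S\ref{sec four} we prove an inequality for effective resistances which does not involve the genus (Theorem~\ref{thm net}). We minimize a quadratic form on a simplex, an idea taken from Motzkin and Straus \cite{MS}, and find that a minimal counterexample has at most six vertices.

(ii) In \S\ref{sec del} and \S\ref{sec large} we deduce Theorem~\ref{thm main} by comparing genus $g$ with genus $g-1$. This uses an average over edge deletions, as Cinkir did for the tau constant in \cite{C3}.

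(iii) At the end of \S\ref{sec large} we show that $g_0$ must be at least $13$, and we state the consequence for the Effective Bogomolov Conjecture.

We do not compute a numerical value for $g_0$, and we do not determine $c(g)$ for $4\leq g<g_0$.

\section{pm-graphs and their networks}\label{sec pm}

A \emph{polarized metrized graph} (pm-graph) is a connected metrized graph $\ga$ with a function $\mathbf q$ from its vertices to the nonnegative integers, such that $K=\sum_a(\upsilon(a)-2+2\mathbf q(a))[a]$ is effective. Here $\upsilon$ is the valence and $[a]$ is the unit mass at $a$. The genus $g$ is defined by $\deg K=2g-2$; it is written $\bar g$ in \cite{C7}. For $1\le i\le g/2$, $\delta_i(\ga)$ is the total length of the bridges separating $\ga$ into parts of genus $i$ and $g-i$. The remaining edges have total length $\delta_0(\ga)$.

Let $r(x,y)$ be the resistance function, extended bilinearly to measures, and let $\tau$ be the tau constant. By \cite[Theorem 4.8]{C5},
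\begin{equation}\label{eq phi}
\varphi=\frac{5g-2}{g}\,\tau+\frac{r(K,K)}{4g}-\frac{\ell}{4}.
\end{equation}
On measures of mass zero we use the inner product $\langle\alpha,\alpha_1\rangle=-\frac12r(\alpha,\alpha_1)$. If $h$ is a potential of $\alpha$, that is, $\Delta h=\alpha$, then $\langle\alpha,\alpha_1\rangle=\int h\,d\alpha_1$ and $\|\alpha\|^2=\int(dh/dx)^2dx$. In particular $\|[a]-[b]\|^2=r(a,b)$.

For an edge $e$ with end points $a,b$ and length $L_e$, put
$$r_e=r(a,b),\qquad p_e=r_e/L_e,\qquad F_e=1-p_e,\qquad s_e=[a]+[b],$$
and let $\omega_e$ be the uniform probability measure on $e$. The canonical measure $\kappa=\sum_a(1-\frac12\upsilon(a))[a]+\sum_eF_e\omega_e$ has mass $1$, and for all $y\in\ga$ it satisfies (\cite{CR}, \cite[Section 14]{BR})
\begin{equation}\label{eq can}
r([y],\kappa)=2\tau,\qquad \Delta_xr(x,y)=2\kappa-2[y].
\end{equation}
It is convenient to attach $\mathbf q(a)$ loops of length zero to each vertex $a$, with $p_e=0$, $F_e=1$ and $\omega_e=[a]$. From now on these count as edges, but they do not contribute to $\upsilon$. Then $\nu:=\kappa+\frac12K=\sum_eF_e\omega_e$ has mass $g$, and (\ref{eq phi}) becomes
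\begin{equation}\label{eq phinu}
\varphi=\frac{r(\nu,\nu)}g+\tau-\frac\ell4.
\end{equation}

Let $f$ be an edge of length $L$ with end points $a\neq b$ which is not a bridge. Primes will refer to $\ga'=\ga-f$. Put $R=r'(a,b)$, so that $p_f=R/(L+R)$ and $r_f=F_fR$. Let $h$ be the potential of $[a]-[b]$ on $\ga'$ with $h(a)=-h(b)=R/2$. Then $|h|\leq R/2$, and for $x,y\in\ga'$ we have
\begin{equation}\label{eq rdel}
r(x,y)=r'(x,y)-\frac{p_f}{R}\big(h(x)-h(y)\big)^2,\qquad
\tau=\tau'+\frac L{12}-\frac R6+\frac{A}{L+R},
\end{equation}
where $A$ does not depend on $L$. The first formula is standard circuit theory, and the second is \cite[Corollary 5.3]{C2}.

By a \emph{network} we mean a finite connected graph with edge lengths $L_e$ and masses $m_e\geq0$ such that $\sum m_e=1$. Only loops may have length zero. Put $x_e=m_eL_e$, $\bar s=\sum m_es_e$, and
\begin{gather*}
S=\sum m_e\|s_e-\bar s\|^2,\qquad X=\sum m_ex_e,\qquad \rho=\sum m_er_e,\qquad \Phi=S+\tfrac23(X-\rho),\\
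Y=\sum r_e^2/L_e,\qquad W=\sum(r_e-x_e)^2/L_e=Y-2\rho+X.
\end{gather*}
Loops of length zero are omitted from $Y$ and $W$. We have $\Phi=\sum_{e,f}N_{ef}m_em_f$, where
\begin{equation}\label{eq N}
2N_{ef}=\|s_e-s_f\|^2-\tfrac23(r_e+r_f)+\tfrac43L_e\mathbf 1_{e=f}.
\end{equation}
Moreover, the triangle inequality for $r$ gives
\begin{equation}\label{eq tri}
\|s_e-s_f\|^2=r(s_e,s_f)-r_e-r_f\geq|r_e-r_f|.
\end{equation}

The \emph{network of a pm-graph} is given by the masses $m_e=F_e/g$. Since $L_e=gx_e+r_e$, it satisfies
\begin{equation}\label{eq ell}
\ell=g^2X+2g\rho+Y,\qquad P:=\sum r_e=g\rho+Y.
\end{equation}
Put $\mu=\bar s/2$ and $\zeta=\sum F_e(\omega_e-s_e/2)$, so that $\nu=g\mu+\zeta$. The measure $\kappa_0=\kappa-\zeta$ is supported on the vertices. We set $\Xi=\|\kappa_0-\mu\|^2$.

\begin{lemma}\label{lem id}
For any pm-graph of genus $g$ and any vertex set, we have
\begin{align}
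\varphi&=\frac{2g+1}4S+\frac\rho4+\frac{g(g-1)}6X-\frac Y4+\Xi,\label{eq id1}\\
\varphi-\beta(g)\ell&=\Big(\frac g2-\frac58+\frac1{g+1}\Big)\Phi+\Big(\frac78-\frac1{g+1}\Big)S-\Big(\frac14+\beta(g)\Big)W+\Xi.\label{eq id2}
\end{align}
\end{lemma}

\begin{proof}
The measure $\omega_e-s_e/2$ has the potential which equals $t(L_e-t)/(2L_e)$ on $e=[0,L_e]$ and vanishes elsewhere. Hence these measures have squared norm $L_e/12$, and they are orthogonal to each other and to all measures of mass zero on the vertices.

For a vertex $a$, the function $r(a,\cdot)$ has second derivative $-2F_e/L_e$ on $e$, by (\ref{eq can}). Therefore $r([a],\zeta)=g^2X/6=-r(\zeta,\zeta)$. In particular, $r([a],\kappa_0)=2\tau-g^2X/6$ does not depend on $a$. It follows that
$$r(\nu,\nu)=g^2r(\mu,\mu)+\tfrac16(2g-1)g^2X,\qquad \tau=\tfrac1{12}g^2X+\tfrac12r(\mu,\mu)+\Xi.$$
Averaging the equality in (\ref{eq tri}) gives $r(\mu,\mu)=\frac12(S+\rho)$. Now (\ref{eq id1}) follows from (\ref{eq phinu}) and (\ref{eq ell}).

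Put $J=\rho-X=\frac32(S-\Phi)$. Then
$$\ell=(g+1)^2X+2(g+1)J+W,\qquad \varphi=\tfrac{2g+1}4S+\tfrac{g(g-1)}6X-\tfrac14(J+W)+\Xi,$$
which gives (\ref{eq id2}).
\end{proof}

For $B_g$ we have $\Phi=S=W=\Xi=0$, so indeed $\varphi(B_g)=\beta(g)\ell(B_g)$. The next theorem will control the negative term in (\ref{eq id2}).

\begin{theorem}\label{thm net}
There is an absolute constant $M\geq1$ such that every network satisfies
\begin{align}
M\Phi&\geq\sum m_et_e(r_e-4x_e)&&\text{for all } t_e\in\{0,1\},\label{eq A}\\
M\Phi+2S&\geq\sum m_e\big(2t_e(r_e-x_e)-t_e^2x_e\big)&&\text{for all } t_e\in[-7,7].\label{eq B}
\end{align}
In particular, $\Phi\geq0$.
\end{theorem}

We divide the proof according to the number $v$ of vertices.

\section{The case $v\leq3$}\label{sec three}

The networks in this section have no loops. Put
$$T_e=\min\{(r_e-x_e)^2,\ x_e^2+x_er_e\}/L_e,\qquad T=\sum T_e.$$
Comparing term by term, we see that the right side of (\ref{eq A}) is at most $T$, and that the right side of (\ref{eq B}) is at most $\min\{W,14T\}$.

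\begin{lemma}\label{lem triangle}
There is a constant $M_0$ such that every triangle with positive masses satisfies $\Phi\geq0$ and at least one of the following:

\emph{(a)} $T\leq M_0\Phi$;

\emph{(b)} $W\leq2S$, and $r_e\leq3x_e$ for each edge $e$.
\end{lemma}

\begin{proof}
Scale so that $L_1+L_2+L_3=1$, and number the edges so that $x_1\geq x_2\geq x_3$. For $\{i,j,k\}=\{1,2,3\}$ put $y_i=\sqrt{x_i}$ and
$$z_i=L_jm_k+L_km_j=y_jy_k\Big(\frac{y_jm_k}{y_km_j}+\frac{y_km_j}{y_jm_k}\Big)\geq2y_jy_k.$$
We have $r_i=L_i(1-L_i)=\|s_j-s_k\|^2$. Thus $S=\sum_i m_jm_kr_i=\sum_i x_iz_i$. Also $r_i-x_i=L_in_i$, where
$$n_i=1-L_i-m_i=x_j+x_k-x_i+z_i.$$
Consequently $3\Phi=S+2Q$, where $Q=\sum_i(x_i^2-2x_jx_k)$. This can be rewritten as
\begin{equation}\label{eq schur}
3\Phi=\sum_ix_i(z_i-2y_jy_k)+2\sum_iy_jy_k(y_j-y_k)^2+2\sum_iy_i^2(y_i-y_j)(y_i-y_k).
\end{equation}
The last sum is nonnegative by Schur's inequality, so $\Phi\geq0$.

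Next we show that $T=O(\Phi+S)$. Since $z_1,z_2\geq2x_3$, we have $2x_3(x_1+x_2)\leq S$. Hence $(x_1-x_2)^2\leq Q+S=\frac12(3\Phi+S)$. Considering $r_i\leq3x_i$ and $r_i>3x_i$ separately, we find $T_i\leq\min\{n_i^2,2x_i|n_i|\}$. So $T_3\leq2x_3(x_1+x_2+z_3)\leq3S$. For $i=1,2$ we have $|n_i|\leq x_1-x_2+\frac32z_i$, so $T_i\leq\max\{4(x_1-x_2)^2,6x_iz_i\}$. This proves $T=O(\Phi+S)$.

At the point where all $L_i$ and $m_i$ equal $\frac13$, we have $W=\frac19$, $2S=\frac4{27}$ and $r_i=2x_i$. Thus (b) holds near this point. It remains to show that every sequence of triangles with $\Phi/S\to0$ converges to it. In such a sequence we eventually have
$$2y_1^2y_2y_3\leq S\leq-4Q=16x_2x_3-4(x_1-x_2-x_3)^2\leq16y_2^2y_3^2.$$
Hence $y_3\geq y_1/8$ and $\Phi=o(y_1^4)$. The second sum in (\ref{eq schur}) now forces $y_j/y_k\to1$, and then the first forces $m_j/m_k\to1$.
\end{proof}

\begin{proposition}\label{prop three}
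For all sufficiently large $M$, the inequalities (\ref{eq A}) and (\ref{eq B}) hold for all networks without loops and with $v\leq3$.
\end{proposition}

\begin{proof}
Merge each class of parallel edges into one edge, by adding their masses and adding their conductances $1/L_e$. We mark the quantities of the merged network by a tilde. Resistances, $S$ and $\rho$ do not change, and $\tilde x_e$ is the mean of $x$ over the class of $e$, weighted by the conductances. With $D=\sum(x_e-\tilde x_e)^2/L_e$ we therefore have
$$\Phi=\tilde\Phi+\tfrac23D,\qquad W=\tilde W+D,\qquad T\leq\tilde T+D.$$
If $v=2$, then $\tilde\Phi=\tilde T=0$, so $T\leq\frac32\Phi$ and we are done.

Let $v=3$. By continuity we may assume that the merged network is a triangle with positive masses. In case (a) of Lemma~\ref{lem triangle} we get $T\leq(M_0+\frac32)\Phi$, which suffices. In case (b) we get $W\leq2S+\frac32\Phi$, which gives (\ref{eq B}). Moreover, in case (b) any edge with $r_e>4x_e$ satisfies $x_e(r_e-4x_e)\leq r_e^2/16\leq9(\tilde x_e-x_e)^2$. So the right side of (\ref{eq A}) is at most $9D\leq14\Phi$.
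\end{proof}

\section{The case $v\geq4$}\label{sec four}

Consider a connected graph without loops, scaled so that the conductances $w_e=1/L_e$ have sum $1$. Let $w_{ab}$ be the total conductance of the edges joining $a$ and $b$. Let $\pi=\frac12\sum w_es_e$, a probability measure on the vertices. Choose an orthonormal basis $1,\phi_1,\dots,\phi_{v-1}$ of $L^2(\pi)$ such that
$$\sum_bw_{ab}\big(\phi_j(a)-\phi_j(b)\big)=2\lambda_j\pi_a\phi_j(a).$$
The $\lambda_j\in(0,2]$ are the nonzero eigenvalues of the normalized Laplacian, and $\sum\lambda_j=v$. Write $\phi_j(\alpha)=\int\phi_j\,d\alpha$. For $\alpha$ of mass zero on the vertices, we have
\begin{equation}\label{eq spec}
\begin{aligned}
\|\alpha\|^2&=\sum_j\frac{\phi_j(\alpha)^2}{2\lambda_j},&\quad \sum_ew_e\phi_j(s_e)^2&=2(2-\lambda_j),\\
\sum_j\phi_j(a)\phi_j(b)&=\frac{\mathbf 1_{a=b}}{\pi_a}-1,&\quad \sum_j\lambda_j\phi_j(a)\phi_j(b)&=\frac{\mathbf 1_{a=b}}{\pi_a}-\frac{w_{ab}}{2\pi_a\pi_b}.
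\end{aligned}
\end{equation}
Taking $a=b$ shows that
\begin{equation}\label{eq pi}
\min_j\lambda_j\leq(1-\pi_a)^{-1}\leq\max_j\lambda_j.
\end{equation}

\begin{lemma}\label{lem test}
Suppose that the graph is simple, that $v\geq4$, and that $\lambda_j\geq\frac65$ for all $j$. Then the graph is complete, and there are numbers $\xi_e>0$ with $\sum_eN_{ef}\xi_e>0$ for every edge $f$.
\end{lemma}

\begin{proof}
From $\sum\lambda_j=v$ we get $v\leq6$ and $\lambda_j\leq(12-v)/5$. Fix vertices $a\neq b$, and put $H=1/\pi_a+1/\pi_b$ and $k=w_{ab}/(\pi_a\pi_b)$. For $\alpha_-=[a]-[b]$ and $\alpha_+=[a]+[b]-2\pi$, the formulas (\ref{eq spec}) give
\begin{equation}\label{eq mom}
\begin{aligned}
\sum\phi_j(\alpha_-)^2&=H,&\qquad\sum\lambda_j\phi_j(\alpha_-)^2&=H+k,\\
\sum\phi_j(\alpha_+)^2&=H-4,&\qquad\sum\lambda_j\phi_j(\alpha_+)^2&=H-k.
\end{aligned}
\end{equation}
Thus $k\geq H/5$, so $a$ and $b$ are joined by an edge $f$. Also $r_f\leq\frac5{12}H$. Put $U=2\sum_eN_{ef}w_e$. Using $\sum w_er_e=v-1$ and $\sum1/\lambda_j\geq(v-1)^2/v$, we obtain
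\begin{equation}\label{eq U}
\begin{split}
U&=\|\alpha_+\|^2-\frac23r_f+\sum_j\frac{2-\lambda_j}{\lambda_j}-\frac23(v-3)\\
&\geq\|\alpha_+\|^2-\frac23r_f+\frac{(v-1)(v-2)}v-\frac23(v-3).
\end{split}
\end{equation}

\textbf{Case I:} $v=5$ or $v=6$. Here $\lambda_j\leq\frac75$, so $H\geq7$ by (\ref{eq pi}). Therefore
$$U\geq\tfrac5{14}(H-4)-\tfrac5{18}H+\tfrac{16}{15}\geq\tfrac{15}{14}-\tfrac{35}{18}+\tfrac{16}{15}>0,$$
and we can take $\xi_e=w_e$.

\textbf{Case II:} $v=4$. We take $\xi_e=1+6w_e$. On $[\frac65,\frac85]$ we have $\frac43-\frac49\lambda\leq\frac1\lambda\leq\frac{25}{48}(\frac{14}5-\lambda)$. So (\ref{eq mom}) and (\ref{eq U}) give
$$18U\geq8H+4k-33-12r_f,\qquad 25r_f\leq\tfrac{375}{32}H-\tfrac{625}{96}k\leq\tfrac{47}4H-\tfrac{13}2k.$$
Let $f^*$ be the edge opposite to $f$, let $H^*$ be the corresponding value of $H$, and put $G=\|s_f-s_{f^*}\|^2$. Then $G\geq\frac5{16}(H+H^*)$ and $r_{f^*}\leq\frac5{12}H^*$. By (\ref{eq tri}), the sum of $r_e$ over the other four edges is $G+r_f+r_{f^*}$, and the sum of $\|s_e-s_f\|^2$ over these edges has the same value. Hence $6\sum_eN_{ef}=4L_f+4G-13r_f-r_{f^*}$. Altogether,
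$$6\sum_eN_{ef}\xi_e=6\sum_eN_{ef}+18U\geq4L_f+\tfrac{21}2k-\tfrac52H+\tfrac56H^*-33.$$
Put $y=\pi_a+\pi_b$ and $z=y/\sqrt{\pi_a\pi_b}$. By (\ref{eq pi}) we have $\frac16\leq\pi_a,\pi_b\leq\frac38$, so $2\leq z\leq3$. Also $H=z^2/y$, $H^*\geq4/(1-y)$, and
$$4L_f+\tfrac{21}2k\geq2\sqrt{42L_fk}\geq12.9\,z/y.$$
Since $12.9z-2.5z^2\geq15.8$ on $[2,3]$, we conclude that
\[
6\sum_eN_{ef}\xi_e\geq\frac{15.8}y+\frac{10}{3(1-y)}-33\geq\big(\sqrt{15.8}+\sqrt{10/3}\,\big)^2-33>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm net}]
Divide (\ref{eq A}) by $M$ and (\ref{eq B}) by $M+2$. Both inequalities take the form
$$\Psi:=S+\sum m_e(C_ex_e-A_er_e)\geq0,$$
where $A_e$ and $C_e$ depend only on $t_e$ and $M$, and tend to $\frac23$ uniformly as $M\to\infty$. We have $\Psi=\sum N^\Psi_{ef}m_em_f$ with
$$2N^\Psi_{ef}=\|s_e-s_f\|^2-A_er_e-A_fr_f+2C_eL_e\mathbf 1_{e=f}.$$
Suppose that there are counterexamples for arbitrarily large $M$. For each such $M$, choose one with the fewest edges. Keeping the lengths and the $t_e$ fixed, choose the masses so as to minimize $\Psi$.

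We first show that all masses are positive. Suppose $m_f=0$. If $f$ is a loop, deleting it does not change $\Psi$. If $f$ is a bridge, contracting it preserves the other $r_e$ and does not increase $S$. Otherwise, (\ref{eq rdel}) shows that $\Psi$ is an affine function of $p_f$ as $L_f$ varies. The values $p_f=0$ and $p_f=1$ correspond to deleting and to contracting $f$, and one of them has $\Psi<0$. In each case we get a counterexample with fewer edges.

The minimum is therefore interior, and the first order condition is
\begin{equation}\label{eq first}
\sum_eN^\Psi_{ef}m_e=\Psi<0\qquad\text{for every edge }f.
\end{equation}
For a loop $f$, (\ref{eq tri}) would give $2N^\Psi_{ef}\geq(1-A_e)r_e\geq0$ for all $e$. So there are no loops, and $v\geq4$ by Proposition~\ref{prop three}. Scale so that $\sum w_e=1$.

Put $C=\max C_e$. The second order condition implies
$$\Big\|\sum\eta_es_e\Big\|^2\leq C\sum L_e\eta_e^2\qquad\text{whenever }\sum\eta_e=0.$$
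Take $\eta_e=w_e\phi_j(s_e)$. Then $\sum\eta_es_e=2(2-\lambda_j)\phi_j\pi$, so by (\ref{eq spec}) the condition reads $2(2-\lambda_j)^2/\lambda_j\leq2C(2-\lambda_j)$. Thus
$$\lambda_j\geq\frac2{1+C}=\frac65-o(1)\qquad(M\to\infty).$$
It follows that $v\leq6$ for large $M$, and that $\pi_a\geq\frac16-o(1)$.

Pass to a subsequence along which $v$ is constant and all $w_{ab}$ converge. The normalized Laplacians converge too, so the limit is a connected simple graph to which Lemma~\ref{lem test} applies. Let $\xi_{ab}$ be the numbers given by that lemma. For an edge $e$ of the counterexample joining $a$ and $b$, put $\xi_e=\xi_{ab}w_e/w_{ab}$. Since $L_e\xi_e=\xi_{ab}/w_{ab}$, the sums $\sum_fN^\Psi_{ef}\xi_f$ converge, uniformly in $e$, to the positive sums of the lemma. Hence $\sum_{e,f}N^\Psi_{ef}m_e\xi_f>0$ for large $M$. This contradicts (\ref{eq first}).
\end{proof}

\section{Extremal pm-graphs}\label{sec del}

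We call a pm-graph of genus $g$ \emph{extremal} if $\varphi=c(g)\ell$ and $\ell>0$. We take the support of $K$ as its vertex set.

Extremal pm-graphs exist. Indeed, with this choice of vertices there are finitely many combinatorial types of genus $g$. If some lengths tend to zero, the limit is a pm-graph of genus $g$ whose canonical divisor is the image of $K$. Resistances between vertices are continuous in such a limit. So is $\tau$, because for a fixed vertex $y$ we have \cite[Proposition 2.9]{C2}
$$\tau=\sum_{e=ab}\Big(\frac{L_eF_e^2}{12}+\frac{(r(y,a)-r(y,b))^2}{4L_e}\Big),$$
and each term is at most $L_e$. Thus $\varphi$ attains its minimum on the pm-graphs with $\ell=1$.

By (\ref{eq phi}), $\varphi$ is an affine function of the length of a bridge of type $i$, with slope $2i(g-i)/g$. It is also an affine function of the length of a loop, with slope $(g-1)/(6g)$. Both slopes exceed $\beta(g)\geq c(g)$. So an extremal pm-graph has no bridges and no loops of positive length, and deleting any of its edges leaves a pm-graph of genus $g-1$.

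From now on $n=g-1\geq2$. Put
$$u_g=\frac{g-1}6-g\,c(g),\qquad u_g^*=\frac{g-1}6-g\beta(g)=\frac{(g-1)(2g+1)}{6(g+1)^2}.$$
Then $u_g\geq u_g^*>0$, and $u_g^*$ increases to $\frac13$.

\begin{lemma}\label{lem del}
Let $f$ be an edge of length $L$ of an extremal pm-graph of genus $g$. Put $\sigma=s_f/2$ and $E_f=\|\nu'-n\sigma\|'^{\,2}$, computed on $\ga'=\ga-f$, and put $R=0$ if $f$ is a loop. With $\gamma=\frac1{6gn}+\frac{u_n}n$, we have
\begin{gather}
\varphi-\varphi'=\frac{2E_f}{gn}+\frac n{6g}(L-2R)+\frac{u_g}g(L+R),\label{eq del1}\\
\Big(\gamma-\frac{u_g}g\Big)\ell\geq\frac{2E_f}{gn}+\gamma L-\frac n{3g}R+\frac{u_g}g(L+R).\label{eq del2}
\end{gather}
\end{lemma}

\begin{proof}
We have $K/2=\nu'+\sigma-\kappa'$ and $r'(\sigma,\sigma)=R/2$. So (\ref{eq can}) gives
$$\frac{r'(K,K)}4=\frac gn\,r'(\nu',\nu')+\frac{2E_f}n+\frac{gR}2-(4g-2)\tau'.$$
Apply (\ref{eq phi}) and (\ref{eq rdel}) to $\ga$, and (\ref{eq phinu}) to $\ga'$. We get
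$$\varphi=\varphi'+\frac{2E_f}{gn}+\frac n{6g}(L-2R)+\frac{A_1}{L+R},$$
where $A_1$ does not depend on $L$. For a loop of length zero the last term is absent. Otherwise extremality gives $\partial\varphi/\partial L=c(g)$, that is, $A_1=(L+R)^2u_g/g$. This proves (\ref{eq del1}). Now (\ref{eq del2}) follows from $\varphi'\geq c(n)(\ell-L)$ and $c(n)=\frac n{6g}-\gamma$.
\end{proof}

\begin{lemma}\label{lem rec}
Every extremal pm-graph of genus $g\geq7$ satisfies
\begin{equation}\label{eq rec}
(u_n-u_g)\,\ell\geq\frac Y{12}-\frac{u_n+1}n\sqrt{\ell Y}.
\end{equation}
Moreover, $u_g\leq11$ for all $g\geq13$.
\end{lemma}

\begin{proof}
Fix an edge $f$, and put $\alpha=\nu-F_f(\omega_f-\sigma)-g\sigma$. This measure has mass zero and is supported on $\ga'$. By the orthogonality in the proof of Lemma~\ref{lem id},
$$\|\alpha\|^2=\tfrac14g^2\|s_f-\bar s\|^2+\tfrac1{12}(g^2X-LF_f^2).$$
If $f$ is a loop, then $E_f=\|\alpha\|^2$.

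Otherwise, let $a,b,h$ be as in (\ref{eq rdel}), and let $\chi=R^{-1}(dh/dx)^2dx$, a probability measure on $\ga'$. By (\ref{eq rdel}), $F_e=F'_e+p_f\chi(e)$ for $e\neq f$. Thus $\nu'-n\sigma=\alpha+p_f(\sigma-\chi)$. On $\ga'$ we have $\Delta(h^2)=2R(\sigma-\chi)$. Since $\alpha+g\sigma\geq0$, we also have $\int h^2d\alpha\geq-gR^2/4$. Therefore
$$E_f\geq\|\alpha\|'^{\,2}-\frac{gp_fR}4=\|\alpha\|^2+\frac{p_f}R\Big(\int h\,d\alpha\Big)^2-\frac{gp_fR}4.$$
The potential of $[a]-[b]$ on $\ga$ restricts to $F_fh$ on $\ga'$. Each of $r(\cdot,\sigma)$ and $r(\cdot,\kappa_0)$ takes the same value at $a$ and $b$. Hence
$$F_f\int h\,d\alpha=g\langle\mu-\sigma,[a]-[b]\rangle=g\langle\mu-\kappa_0,[a]-[b]\rangle.$$
The sum of $\langle\mu-\kappa_0,[a]-[b]\rangle^2/L_f$ over the edges is the energy $\Xi$. Multiplying by $F_f$ and summing over $f$, we obtain
$$\sum_fF_fE_f\geq\frac{g^3}4S+\frac{ng^2}{12}X+g^2\Xi-\frac g4Y.$$
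Since $\frac{g^2}{2n}\geq\frac{2g+1}4$, comparison with (\ref{eq id1}) gives
$$\frac2{gn}\sum_fF_fE_f\geq\varphi-\frac\rho4-\frac{g(g-2)}6X+\Big(\frac14-\frac1{2n}\Big)Y.$$
Now multiply (\ref{eq del2}) by $F_f$ and sum, using $\sum F_f=g$, $F_fR=r_f$ and $F_fL=L-r_f$. Substitute $\varphi=c(g)\ell$, $g\rho=P-Y$ and $g^2X=\ell-2P+Y$. The result is
$$(u_n-u_g)\,\ell\geq\Big(\frac1{12}+\frac7{12g}-\frac1{2n}\Big)Y-\Big(\frac7{12g}+\gamma\Big)P.$$
As $P\leq\sqrt{\ell Y}$ by the Cauchy--Schwarz inequality, (\ref{eq rec}) follows.

Minimizing the right side of (\ref{eq rec}) over $Y$ gives $u_g-u_n\leq3(u_n+1)^2/n^2$. By convexity of $1/x$, this implies $\frac1{u_g+1}\geq\frac1{u_n+1}-\frac3{n^2}$. Since $c(13)\geq0$ by \cite[Theorem 2.11]{C5}, we have $u_{13}\leq2$. So $\frac1{u_g+1}\geq\frac13-\sum_{j\geq13}\frac3{j^2}\geq\frac1{12}$ for $g\geq13$.
\end{proof}

\section{The case of large genus}\label{sec large}

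Let $M$ be as in Theorem~\ref{thm net}. We first treat the pm-graphs in which every $p_e$ is small.

\begin{proposition}\label{prop small}
Let $g\geq5M+24$. If a pm-graph of genus $g$ with $\ell>0$ has $p_e\leq\frac1{4M}$ for all $e$, then $\varphi\geq\beta(g)\ell$, with equality only for $B_g$.
\end{proposition}

\begin{proof}
In (\ref{eq B}), take $t_e=(r_e-x_e)/x_e$ if $x_e>0$ and $r_e\leq8x_e$, and take $t_e=0$ otherwise. This shows that the edges with $r_e\leq8x_e$ contribute at most $M\Phi+2S$ to $W$. Any other edge has $r_e/x_e=gp_e/F_e\leq g/(2M)$, so
$$\frac{(r_e-x_e)^2}{L_e}\leq m_er_e\frac{r_e}{x_e}\leq\frac gM\,m_e(r_e-4x_e).$$
By (\ref{eq A}) we get $W\leq(M+g)\Phi+2S$. Since $\frac14+\beta(g)<\frac5{12}$, (\ref{eq id2}) yields
$$\varphi-\beta(g)\ell\geq\Big(\frac{g-5M}{12}-\frac58\Big)\Phi+\Big(\frac1{24}-\frac1{g+1}\Big)S\geq0.$$
Equality forces $S=\Phi=0$. All masses are positive, so $S=0$ means that all edges have the same end points. They are not loops, since otherwise $\Phi=\frac23X>0$. Thus there are $g+1$ parallel edges and $\mathbf q=0$. Finally $\Phi=\frac23D$ as in Proposition~\ref{prop three}, so the numbers $x_e=(L_e-r_e)/g$ are equal, and hence so are the $L_e$.
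\end{proof}

Put $d_g=g(u_{g-1}-u_g)$. The next proposition says that an edge with large $p_e$ in an extremal pm-graph forces $u_g$ to drop by a definite multiple of $1/g$.

\begin{proposition}\label{prop key}
For any sequence of extremal pm-graphs with $g\to\infty$ and $\limsup d_g\leq0$, we have $\max_ep_e\to0$.
\end{proposition}

\begin{proof}
We will use the following consequence of (\ref{eq id2}) and $\Phi\geq0$, valid for all pm-graphs of genus $g\geq4$:
\begin{equation}\label{eq crude}
\varphi-\beta(g)\ell\geq\tfrac g3\Phi-\tfrac5{12}(X+Y).
\end{equation}

\textbf{Step 1: estimates on $\ga$.} Scale so that $\ell=g^2$. Lemma~\ref{lem rec} gives $gd_g\geq Y/12-13\sqrt Y$. Hence $d_g\to0$ and $Y=o(g)$. Since $g^2X=\ell-2P+Y$ and $P\leq g\sqrt Y$, we get $X\to1$. The left side of (\ref{eq crude}) is $g(u_g^*-u_g)\leq0$. Therefore $\Phi\to0$, and both $u_g$ and $u_n$ tend to $\frac13$. Also $\rho\leq4X+M\Phi=O(1)$ by (\ref{eq A}).

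Suppose that along a subsequence there are edges $f$ with $p:=p_f\geq\eta$, where $\eta>0$ is fixed. Then $L\leq R/\eta$. Let $m'$ be the masses of the network of $\ga'=\ga-f$, and put $\Sigma=\|s_f-\bar s'\|'^{\,2}$.

\textbf{Step 2: estimates on $\ga'$.} By (\ref{eq rdel}) we have $0\leq r_e'-r_e\leq R$ and $\sum_{e\neq f}(r_e'-r_e)/L_e=p$. Hence $Y'\leq2Y+2R$ and $n\rho'\leq g\rho+nR$. So (\ref{eq ell}) gives
\begin{equation}\label{eq Xp}
(\ell'-n^2X')/n^2=o(1+R),\qquad X'=1+o(1+R).
\end{equation}
By (\ref{eq del1}) and $\beta(n)\leq\frac n{6g}$,
$$\varphi'-\beta(n)\ell'\leq(\beta(g)-\beta(n))g^2+R/3=O(1+R).$$
Applying (\ref{eq crude}) to $\ga'$, we find $\Phi'=o(1+R)$.

By orthogonality, $E_f=\frac{n^2}4\Sigma+\frac{n^2}{12}X'$. So (\ref{eq del2}) implies
$$d_g+\frac gnu_n+\frac{\ell'-n^2X'}{6gn}\geq\frac n{2g}\Big(\Sigma-\frac23R\Big).$$
Together with Step 1 and (\ref{eq Xp}), this gives
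\begin{equation}\label{eq Sigma}
\Sigma\leq\tfrac23+\tfrac23R+o(1+R).
\end{equation}

\textbf{Step 3: varying the length of $f$.} For $0<t\leq p$, let $\ga_t$ be the graph $\ga$ with the length of $f$ changed to $R(1-t)/t$, so that $p_f=t$. Let $\Phi_t$ be the value of $\Phi$ on $\ga_t$ for the masses $m'$, with $m'_f=0$. By (\ref{eq rdel}), $\Phi_t$ is affine in $t$ and tends to $\Phi'$ as $t\to0$.

On $\ga_p=\ga$ we have $gm=nm'+m''$, where $m''$ is a probability vector, because $F_e\geq F_e'$. By (\ref{eq N}) and (\ref{eq tri}), $N_{ee^*}\geq-\frac23r_e$ for all edges $e,e^*$. The quadratic form $N$ is nonnegative at $m''$ by Theorem~\ref{thm net}. Thus
$$g^2\Phi\geq n^2\Phi_p-\tfrac43n\sum m'_er_e\geq n^2\Phi_p-\tfrac43g\rho.$$
Hence $\Phi_p\to0$, and so $\Phi_t=o(1+R)$ uniformly in $t$.

\textbf{Step 4: $R\to0$.} Fix $t\in(0,\eta)$ so small that $(1-t)(1-4t)>\frac43Mt$. On $\ga_t$ we have $r_f=(1-t)R$ and $N_{ff}\leq2R/(3t)$, and norms are at most those on $\ga'$. So by (\ref{eq Xp}) and (\ref{eq Sigma}),
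$$2\sum_em'_eN_{ef}\leq\Sigma+\Phi_t-\tfrac23X'-\tfrac23(1-t)R\leq\tfrac23tR+o(1+R).$$
Give $f$ the mass $t^2$, and give each other edge of $\ga_t$ the mass $(1-t^2)m'_e$. Expanding the quadratic form shows that this network has $\Phi\leq\frac43t^3R+o(1+R)$. It also has $x_f=tr_f$. Applying (\ref{eq A}) with only the term of $f$, we get
$$t^2(1-t)(1-4t)R\leq\tfrac43Mt^3R+o(1+R).$$
By the choice of $t$ this means $R=o(1+R)$, so $R\to0$.

\textbf{Step 5: the contradiction.} Averaging (\ref{eq tri}) on $\ga'$ gives $\Sigma+S'\geq\rho'-R$. (That inequality does not require $a$ and $b$ to be joined by an edge.) Since $\rho'=X'+\frac32(S'-\Phi')$, we obtain
$$\Sigma\geq X'+\tfrac12S'-\tfrac32\Phi'-R\geq1-o(1).$$
This contradicts (\ref{eq Sigma}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
By Propositions \ref{prop small} and \ref{prop key}, there are $\varepsilon>0$ and $g_1$ with the following property. If $g\geq g_1$ and $d_g\leq\varepsilon$, then $B_g$ is the only extremal pm-graph of genus $g$ up to scaling, and so $u_g=u_g^*$.

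The numbers $u_g$ are positive, $u_{g-1}-u_g=d_g/g$, and $\sum1/g$ diverges. Hence $d_{g_0}\leq\varepsilon$ for some $g_0\geq g_1$. Whenever $u_g=u_g^*$, we have
$$d_{g+1}\leq(g+1)(u_g^*-u_{g+1}^*)<0.$$
By induction, for every $g\geq g_0$ we have $c(g)=\beta(g)$, and only $B_g$ is extremal.

Finally, let $\ga_0$ be obtained from a pm-graph $\ga$ of genus $g\geq g_0$ by contracting all bridges. Then $\ell(\ga_0)=\delta_0(\ga)$, and by the slopes found in \S\ref{sec del},
$$\varphi(\ga)=\varphi(\ga_0)+\sum_{i\geq1}\frac{2i(g-i)}g\,\delta_i(\ga).$$
The inequality follows, with equality exactly when $\ga_0$ is a point or $B_g$. In the first case $\ga$ is a tree. In the second case $\ga=\ga_0$, because $B_g$ has no cut point and has $\mathbf q=0$.
\end{proof}

The restriction on the genus cannot be removed. Table~\ref{tab small} lists some complete graphs and complete bipartite graphs with unit edge lengths and $\mathbf q=0$. In each of them $r_e=\rho=(v-1)/\ell$, $X=1/\ell$ and $Y=(v-1)\rho$, and $\varphi$ is computed from (\ref{eq id1}). Every row has $\varphi/\ell<\beta(g)$. In particular $g_0\geq13$.

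\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$\ga$ & $g$ & $\ell$ & $\rho$ & $S$ & $\Xi$ & $\varphi/\ell$ & $\beta(g)$\\ \hline
$K_4$ & $3$ & $6$ & $1/2$ & $1/4$ & $0$ & $17/288$ & $1/16$\\ \hline
$K_{3,3}$ & $4$ & $9$ & $5/9$ & $4/9$ & $0$ & $2/27$ & $2/25$\\ \hline
$K_5$ & $6$ & $10$ & $2/5$ & $6/25$ & $0$ & $49/500$ & $5/49$\\ \hline
$K_{4,4}$ & $9$ & $16$ & $7/16$ & $3/8$ & $0$ & $15/128$ & $3/25$\\ \hline
$K_6$ & $10$ & $15$ & $1/3$ & $2/9$ & $0$ & $11/90$ & $15/121$\\ \hline
$K_{4,5}$ & $12$ & $20$ & $2/5$ & $7/20$ & $1/80$ & $13/100$ & $22/169$\\ \hline
\end{tabular}
\medskip
\caption{Pm-graphs of small genus with $\varphi<\beta(g)\ell$.}\label{tab small}
\end{table}

We close with the application to heights. Let $C$ be a smooth projective curve of genus $g\geq g_0$ with semistable reduction, over the function field of a curve over an algebraically closed field of characteristic $0$. Let $\delta_i$ be the number of nodes of type $i$ in the fibers of its minimal regular model. Let $\hat h$ be the N\'eron--Tate height attached to $\Theta+[-1]^*\Theta$. Zhang's inequalities (see \cite[Section 1]{Fa}) state that $\liminf_x\hat h(x-D)\geq\frac1{2(2g+1)}\sum_y\varphi(\ga_y)$ for every divisor $D$ of degree $1$. Here $x$ runs over the algebraic points of $C$, and the $\ga_y$ are its reduction graphs. Hence Theorem~\ref{thm main} gives
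$$\liminf_x\hat h(x-D)\geq\frac1{2(2g+1)}\Big(\frac{g(g-1)}{6(g+1)^2}\,\delta_0+\sum_{i\geq1}\frac{2i(g-i)}g\,\delta_i\Big).$$
As $g\to\infty$, the coefficient of $\delta_0$ is asymptotically $\frac73$ times the one obtained in \cite{C5}.

\end{document}
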